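\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\V{{\mathcal{V}}}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{Two Ising vectors of type $6A$: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiao and Zheng determined the vertex operator algebra $\C\mathrm{VA}(e,f)$ generated by two Ising vectors with $\langle e,f\rangle=\frac{5}{2^{10}}$. We give a short proof of their theorem that can be checked by hand. A linear relation in the Griess algebra shows that two operators have equal traces, and this fixes the multiplicities in the decomposition of $\C\mathrm{VA}(e,f)$. Traces also give a direct proof that $\C\mathrm{VA}(e,f)$ is the $6A$-algebra.
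\end{abstract}

\section{Introduction}

An Ising vector of a vertex operator algebra (VOA) is a conformal vector that generates $L(\frac12,0)$. Such vectors became a basic tool when Dong, Mason and Zhu \cite{DMZ} found $48$ mutually orthogonal ones in the moonshine VOA. Miyamoto \cite{M1} attached an involution $\tau_e$ to every Ising vector $e$. In the moonshine VOA these are the $2A$-involutions of the Monster, and by Conway \cite{C} their pairs fall into nine types $1A$, $2A$, $3A$, $4A$, $5A$, $6A$, $4B$, $2B$, $3C$. Type $6A$ is the one with $\langle e,f\rangle=5/2^{10}$.

Let $V$ be a real VOA of \emph{moonshine type}, meaning that $V=\R\mathbf 1\oplus V_2\oplus V_3\oplus\cdots$, and suppose that its invariant form is positive definite. Sakuma \cite{S} showed that the same nine types describe the Griess algebra generated by any two Ising vectors of $V$. Lam, Yamada and Yamauchi \cite{LYY} realized each type $nX$ by a VOA $\mathcal U_{nX}\subset V_{\sqrt2E_8}$. One then wants to know whether the type determines the whole complex VOA $\C\mathrm{VA}(e,f)$ generated by the pair. For type $3A$ it does \cite{M2,SY}, and we write $\V$ for the resulting VOA. For type $6A$, the main theorem of Jiao and Zheng \cite{JZ} is the decomposition
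\[
\C\mathrm{VA}(e,f)\cong \V\otimes L(\tfrac{25}{28},0)\oplus \V(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}{7})\oplus \V(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97),
\]
from which they obtain $\C\mathrm{VA}(e,f)\cong\mathcal U_{6A}$. We reprove both statements under the same hypotheses. The other types discussed in \cite{JZ} are not considered here.

The difficulty is to show that the multiplicities $m$ and $n$ of the second and third summands equal $1$. In \cite{JZ} the upper bounds come from Lin's theorem on mirror extensions \cite{Lin}. The inequality $m\ne0$ comes from explicit highest weight vectors and Gram determinants of order up to $44$. The isomorphism with $\mathcal U_{6A}$ is then quoted from Dong, Jiao and Yu \cite{DJY}, whose proof computes braiding matrices. One could avoid the determinants by using more of the mirror theorem, since it says that the modules which occur are closed under fusion \cite{Lin,CKM}; Gu and Zheng \cite{GZ} use this theory for a related nonvanishing statement. That route depends on the rigidity of vertex tensor categories and on the theory of algebras in them.

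Our argument is elementary. The Griess algebra contains conformal vectors $a$, $b$, $x$ of central charges $\frac67$, $\frac{25}{28}$, $\frac12$ such that Miyamoto's involution $\sigma_x$ negates $4b-3a-2x$. Hence $2x_1$ and $4b_1-3a_1$ have the same trace on any finite-dimensional space that both preserve. The second trace can be read off from the decomposition, while the first is restricted by the representation theory of $L(\frac12,0)$. Comparing them gives
\[
4\le 3n+2\le n+5,\qquad 7\le 19m-10\le m+11,
\]
so $m=n=1$.

Like \cite{JZ}, we take Sakuma's theorem and the theory of the $3A$-algebra as known, and we follow that paper in reducing the problem to $m$ and $n$. The vectors $a,b,x$ and the involution $\sigma_x$ appear in \cite{LYY,LY}. The idea of recovering the spectrum of a conformal vector from traces is familiar from Matsuo's work on Norton's formulae \cite{Ma}, though those formulae are not used. Comparing two VOA structures one intertwining operator at a time is the approach of \cite{DJY}; here traces take the place of the braiding matrices.

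Section 2 collects the general facts we need. In Section 3 we prove the decomposition and then identify the VOA structure.

\section{Preliminary}

\subsection{Basics}

Throughout, $V$ is a real VOA of moonshine type. It has a unique invariant bilinear form with $\langle\mathbf 1,\mathbf 1\rangle=1$ \cite{L}, which we assume to be positive definite and extend bilinearly to $\C V=\C\otimes_\R V$. Modules are taken over $\C$. We write $Y(v,z)=\sum_k v_kz^{-k-1}$.

The \emph{Griess algebra} is $V_2$ with the commutative product $yv=y_1v$. For $y,v\in V_2$ we have $y_3v=\langle y,v\rangle\mathbf 1$, and the adjoint of $y_k$ is $y_{2-k}$. A nonzero $y\in V_2$ with $yy=2y$ is a \emph{conformal vector}. Its modes $y_{k+1}$ satisfy the Virasoro relations with central charge $c_y=2\langle y,y\rangle$ \cite{M1}. This representation is unitary, so $y$ generates the simple VOA $L(c_y,0)$. When $c_y=\frac12$ we call $y$ an \emph{Ising vector}.

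\begin{lemma}\label{commute}
If $y$ is a conformal vector, $v\in V_2$ and $yv=0$, then the modes of $y$ commute with those of $v$.
\end{lemma}
\begin{proof}
We have $y_2v\in V_1=0$ and $2\langle y,v\rangle=\langle yy,v\rangle=\langle y,yv\rangle=0$. Also $\langle y_0v,y_0v\rangle=\langle v,y_2y_0v\rangle=2\langle v,y_1v\rangle=0$. So $y_kv=0$ for all $k\ge0$, and the commutator formula applies.
\end{proof}

A tensor product of two rational VOAs is rational, and its irreducible modules are the tensor products of irreducible modules of the factors \cite{FHL,DMZ}. The following fact is needed only in Section \ref{structure}.

\begin{proposition}[{\cite[Proposition 11.9]{DL}}]\label{DL}
Let $\mathcal Y$ be an intertwining operator of type $\binom{M^3}{M^1\ M^2}$ with $M^1$ and $M^2$ irreducible. If $\mathcal Y(v,z)w=0$ for some nonzero $v\in M^1$ and $w\in M^2$, then $\mathcal Y=0$.
\end{proposition}

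\subsection{The unitary series of the Virasoro VOAs}\label{vir}

For $p\ge3$ and $c=1-\frac{6}{p(p+1)}$, the VOA $L(c,0)$ is rational. Its irreducible modules are the $L(c,h_{r,s})$ with
\begin{equation}\label{kac}
h_{r,s}=h_{p-r,p+1-s}=\frac{((p+1)r-ps)^2-1}{4p(p+1)},\qquad 1\le r<p,\quad 1\le s\le p;
\end{equation}
see \cite{W}. The values $p=3,5,6,7$ give $c=\frac12,\frac45,\frac67,\frac{25}{28}$.

For a conformal vector $y$ with such a central charge, let $V_y[h]$ be the sum of the submodules of $\C V$ isomorphic to $L(c_y,h)$. The fusion rules yield the following automorphisms (\cite{M1}; see also \cite[Section 2.1]{LY}).
\begin{itemize}
\item Let $c_y=\frac12$. The map $\tau_y$ that is $1$ on $V_y[0]\oplus V_y[\frac12]$ and $-1$ on $V_y[\frac1{16}]$ is an automorphism of $\C V$. The map $\sigma_y=\exp(2\pi\sqrt{-1}\,y_1)$ is an automorphism of the subalgebra $V_y[0]\oplus V_y[\frac12]$.
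\item Let $c_y=\frac67$, so that $h_{1,1},\dots,h_{1,6}$ are $0,\frac17,\frac57,\frac{12}7,\frac{22}7,5$. Then $\bigoplus_sV_y[h_{1,s}]$ is a subalgebra. It has an automorphism $\sigma_y$ acting as $(-1)^{s+1}$ on $V_y[h_{1,s}]$.
\end{itemize}

We also note that for $c>0$ and $h\ge1$ the levels $0,1,2$ of $L(c,h)$ have dimensions $1,1,2$. Indeed, the Kac determinants at levels $1$ and $2$ are $2h$ and $2h(16h^2-10h+2ch+c)$, and both are positive.

\subsection{Griess algebras generated by two Ising vectors}

We need the $6A$ case of Sakuma's theorem. The multiplication table is that of \cite{IPSS}, with the basis vectors doubled and the form divided by $16$; compare \cite[Sections 2.2--2.4]{LY}.

\begin{theorem}[\cite{S}]\label{sakuma}
Let $e,f\in V$ be Ising vectors with $\langle e,f\rangle=\frac5{2^{10}}$. The subalgebra of $V_2$ that they generate is spanned by Ising vectors $e^i$ ($i\in\Z/6\Z$) with $e^0=e$ and $e^1=f$, an Ising vector $x$, and a conformal vector $u$ of central charge $\frac45$. They satisfy $ux=0$ and
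\begin{align*}
e^ie^{i+1}&=\tfrac1{32}(x+e^i+e^{i+1}-e^{i+2}-e^{i+3}-e^{i+4}-e^{i+5})+\tfrac{45}{1024}u,\\
e^ie^{i+2}&=\tfrac1{16}(2e^i+2e^{i+2}+e^{i+4})-\tfrac{135}{1024}u,\\
e^ie^{i+3}&=\tfrac14(e^i+e^{i+3}-x),\\
e^ix&=\tfrac14(e^i+x-e^{i+3}),\\
e^iu&=\tfrac29(2e^i-e^{i+2}-e^{i+4})+\tfrac5{16}u.
\end{align*}
Moreover $\langle e^i,e^{i+2}\rangle=\frac{13}{2^{10}}$, $\langle e^i,x\rangle=\frac1{32}$ and $\langle u,x\rangle=0$.
\end{theorem}

\section{The VOA generated by two Ising vectors $e$ and $f$}

Fix Ising vectors $e,f\in V$ with $\langle e,f\rangle=\frac5{2^{10}}$. Let $U=\C\mathrm{VA}(e,f)$ be the vertex subalgebra of $\C V$ that they generate.

\subsection{The module structure}

In the notation of Theorem \ref{sakuma}, set $S=e^0+e^2+e^4$, $S'=e^1+e^3+e^5$ and
\[
a=\tfrac{16}{21}S-\tfrac5{14}u,\qquad \omega=\tfrac23(S+S')+\tfrac12x+\tfrac38u,\qquad b=\omega-u-a.
\]
Let $\V\subset U$ be the subalgebra generated by $e^0$ and $e^2$. Their inner product is $\frac{13}{2^{10}}$, so the following known result applies.

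\begin{theorem}[\cite{M2,SY}; see also {\cite[Theorem 2.11]{LY}}]\label{3A}
The vectors $u$ and $a$ are orthogonal conformal vectors of $\V$ with central charges $\frac45$ and $\frac67$, and $u+a$ is the Virasoro element of $\V$. The triple $(\V,u,a)$ is unique up to isomorphism. The VOA $\V$ is simple and rational, and it has six irreducible modules. Three of them are
\[
\V(h)\cong\bigl(L(\tfrac45,0)\oplus L(\tfrac45,3)\bigr)\otimes\bigl(L(\tfrac67,h)\oplus L(\tfrac67,h')\bigr)\ \oplus\ 2\cdot L(\tfrac45,\tfrac23)\otimes L(\tfrac67,h''),
\]
where $(h,h',h'')$ is $(0,5,\frac43)$, $(\frac17,\frac{22}7,\frac{10}{21})$ or $(\frac57,\frac{12}7,\frac1{21})$, and $\V(0)=\V$. The other three have weights in $\frac25+\Z$, $\frac{19}{35}+\Z$ and $\frac4{35}+\Z$.
\end{theorem}

\begin{lemma}\label{reduce}
The Virasoro element of $U$ is $\omega$. Together, $\V$ and $b$ generate a subalgebra $P\cong\V\otimes L(\frac{25}{28},0)$. As a $P$-module,
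\begin{equation}\label{mn}
U\cong P\ \oplus\ m\cdot\V(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}7)\ \oplus\ n\cdot\V(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97)
\end{equation}
for some integers $m,n\ge0$.
\end{lemma}
\begin{proof}
The multiplication table gives
\[
eS=\tfrac94e+\tfrac3{16}(e^2+e^4)-\tfrac{135}{512}u,\qquad
eS'=\tfrac5{16}e-\tfrac1{16}(e^2+e^4)+\tfrac3{16}(e^3-x)+\tfrac{45}{512}u,
\]
and hence $e\omega=2e$. The table is invariant under $i\mapsto i+1$, so $f\omega=2f$ as well. Let $\Omega$ be the Virasoro element of $V$. By Lemma \ref{commute}, the modes of $\Omega-\omega$ commute with those of $e$ and $f$. The nonnegative modes kill $\mathbf 1$, so they kill $U$. Thus $\omega$ is the Virasoro element of $U$.

Since $u+a$ is the Virasoro element of $\V$, we get $e^0b=e^2b=0$. Therefore $b$ commutes with $\V$, and $bb=\omega b=2b$. Every conformal vector $y\in U$ satisfies $2\langle\omega,y\rangle=\langle\omega,yy\rangle=\langle\omega y,y\rangle=c_y$, so
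\[
c_b=\bigl(\tfrac23\cdot6\cdot\tfrac12+\tfrac12\cdot\tfrac12+\tfrac38\cdot\tfrac45\bigr)-\tfrac45-\tfrac67=\tfrac{25}{28}.
\]
This proves the assertion about $P$.

By rationality, $U$ is a direct sum of modules $M\otimes L(\frac{25}{28},h_{r,s})$ with $M$ irreducible over $\V$, and these must have integral weights. Here $h_{r,s}=((8r-7s)^2-1)/224$. As $5\nmid224$, the module $M$ is $\V(0)$, $\V(\frac17)$ or $\V(\frac57)$. Hence $7h_{r,s}\in\Z$, which means $8r-7s\equiv\pm1\pmod{16}$. Then $s\in\{1,7\}$, and by the symmetry in \eqref{kac} we may take $s=1$. It follows that $r=1,3,5$, with $h_{r,1}=0,\frac97,\frac{34}7$ respectively. Each value determines $M$. Finally, $P$ occurs once because $\dim U_0=1$.
\end{proof}

The next lemma is the source of all further information.

\begin{lemma}\label{trace}
We have $U\subset V_x[0]\oplus V_x[\frac12]$. Put $H=4b_1-3a_1$. If a finite-dimensional subspace $M\subset U$ is stable under $x_1$ and $H$, then
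\[
\tr_M 2x_1=\tr_M H.
\]
\end{lemma}
\begin{proof}
The table gives $x(e^i-e^{i+3})=\frac12(e^i-e^{i+3})$ and $x(e^i+e^{i+3}-\frac14x)=0$. So $\tau_x$ fixes every $e^i$, and hence fixes $U$ pointwise. The first equation also shows that $\sigma_x(S'-S)=-(S'-S)$. Since $b=-\frac2{21}S+\frac23S'+\frac12x-\frac{15}{56}u$, we have
\[
4b-3a-2x=\tfrac83(S'-S).
\]
Thus $\sigma_x$ conjugates $H-2x_1$ to its negative. As $\sigma_x=\exp(2\pi\sqrt{-1}\,x_1)$ preserves $M$, the trace of $H-2x_1$ on $M$ is zero.
\end{proof}

We come to the theorem of Jiao and Zheng.

\begin{theorem}\label{main}
There is an isomorphism of $\V\otimes L(\frac{25}{28},0)$-modules
\[
\C\mathrm{VA}(e,f)\cong \V\otimes L(\tfrac{25}{28},0)\oplus \V(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}{7})\oplus \V(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97).
\]
\end{theorem}

We prove it by applying Lemma \ref{trace} inside $C=\{w\in U\mid u_1w=0\}$. Write $[h,k]$ for the module $L(\frac67,h)\otimes L(\frac{25}{28},k)$ over the Virasoro algebras of $a$ and $b$. By \eqref{mn} and Theorem \ref{3A}, we have $C=C^+\oplus C^-$, where
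\begin{align*}
C^+&=[0,0]\ \oplus\ n\,[\tfrac57,\tfrac97]\ \oplus\ m\,[\tfrac{22}7,\tfrac{34}7],\\
C^-&=[5,0]\ \oplus\ n\,[\tfrac{12}7,\tfrac97]\ \oplus\ m\,[\tfrac17,\tfrac{34}7]
\end{align*}
are the $\pm1$-eigenspaces of $\sigma_a$. Since $ux=0$, the vector $x$ lies in $C$, and its modes preserve $C$ by Lemma \ref{commute}. All weights of $C^-$ are at least $3$, so $x\in C^+$. Hence the modes of $x$ preserve both $C^+$ and $C^-$.

By Lemma \ref{trace}, each of $C^\pm$ is therefore a direct sum of copies of $L(\frac12,0)$ and $L(\frac12,\frac12)$ for the Virasoro algebra of $x$. We choose their highest weight vectors to be homogeneous and call them \emph{generators}. On a generator, $2x_1$ acts as $0$ or $1$. Recall that the levels $0,1,2$ of $L(\frac12,0)$ have dimensions $1,0,1$, and that level $1$ of $L(\frac12,\frac12)$ has dimension $1$.

\begin{proposition}\label{n}
In \eqref{mn} we have $n=1$.
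\end{proposition}
\begin{proof}
The weight two space $C_2$ has a basis consisting of $a$, $b$ and the highest weight vectors of the $n$ copies of $[\frac57,\frac97]$. On these $H$ acts as $-6$, $8$ and $3$ respectively, so its trace is $3n+2$.

On the other hand, $C_0=\C\mathbf 1$ and $C_1=0$. So $C_2$ also has a basis consisting of $x$ and $n+1$ generators. Since $2x_1x=4x$, Lemma \ref{trace} gives
\[
4\le3n+2\le4+(n+1).
\]
The only integer solution is $n=1$.
\end{proof}

\begin{proposition}\label{m}
In \eqref{mn} we have $m=1$. Moreover, $x_1$ vanishes on $C^-_3$, and the eigenvalues of $2x_1$ on $C^-_5$ are $4,3,1,1,0,0,0$.
\end{proposition}
\begin{proof}
The highest weight vectors of $[\frac{12}7,\frac97]$, $[5,0]$ and $[\frac17,\frac{34}7]$ have weights $3,5,5$, and $H$ acts on them as $0,-15,19$. Raising the level by one changes $H$ by $-3$ in the first tensor factor and by $4$ in the second. By Section \ref{vir}, each factor of $[\frac{12}7,\frac97]$ has dimensions $1,1,2$ at levels $0,1,2$. As $n=1$, we obtain the following table.
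\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|}
\hline
\text{space}&\text{eigenvalues of }H&\text{dimension}&\text{trace}\\ \hline
C^-_3&0&1&0\\
C^-_4&4,\ -3&2&1\\
C^-_5&8,\ 8,\ 1,\ -6,\ -6,\ -15,\ \text{and }19\ (m\text{ times})&m+6&19m-10\\ \hline
\end{array}
\]
By Lemma \ref{trace}, the last column is also the trace of $2x_1$.

The lowest space $C^-_3$ is thus spanned by a generator of $L(\frac12,0)$. This module contributes nothing to $C^-_4$, and it contributes one vector to $C^-_5$, on which $2x_1=4$. Next, $C^-_4$ is spanned by two generators. The trace there is $1$, so exactly one of them generates $L(\frac12,\frac12)$. Only this one contributes to $C^-_5$, and it gives one vector, on which $2x_1=3$. The remaining $m+4$ dimensions of $C^-_5$ are spanned by generators. Hence
\[
7\le19m-10\le7+(m+4),
\]
that is, $\frac{17}{19}\le m\le\frac76$. So $m=1$. The trace on $C^-_5$ is then $9$, so $2x_1=1$ on exactly two of its five generators.
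\end{proof}

Theorem \ref{main} follows from Lemma \ref{reduce} and these two propositions. \qed

\subsection{The VOA structure}\label{structure}

\begin{corollary}
The VOAs $\C\mathrm{VA}(e,f)$ and $\mathcal U_{6A}$ are isomorphic.
\end{corollary}

As in \cite{JZ}, this follows at once from Theorem \ref{main} and the uniqueness of the VOA structure on that module \cite{DJY}. The eigenvalues found in Proposition \ref{m} give the following direct proof, which does not use \cite{DJY}.

\begin{proof}
By \cite[Sections 2 and 3]{LYY}, $\mathcal U_{6A}$ is of moonshine type and is generated by two Ising vectors with inner product $\frac5{2^{10}}$ lying in a positive definite real form. So all of the above applies to it.

\emph{Step 1: identifying the spaces.} Write $U=U^0\oplus U^1\oplus U^2$, where
\[
U^0=P,\qquad U^1=\V(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97),\qquad U^2=\V(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}7).
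\]
The summands are orthogonal, because the self-adjoint operator $b_1$ has disjoint spectra on them. By Theorems \ref{3A} and \ref{main}, we can identify $\mathcal U_{6A}$ with $U$ as a $P$-module containing $P$, so that the vectors $u,a,b$ correspond. An invariant form on an irreducible module is unique up to a scalar, so after rescaling on $U^1$ and $U^2$ the two forms agree. We then have two vertex operator maps $Y$ and $\tilde Y$ on $U$, and we may still change the identification by a sign on $U^1$ or on $U^2$.

Theorem \ref{sakuma} gives $\langle x,a\rangle=\frac1{14}$ and $\langle x,b\rangle=\frac14-\frac1{14}=\frac5{28}$. Hence
\[
x=\tfrac16a+\tfrac25b+v,\qquad\langle v,v\rangle=\tfrac16,
\]
where $v$ is a highest weight vector of $[\frac57,\frac97]\subset U^1$. The same holds in $\mathcal U_{6A}$. We choose the sign on $U^1$ so that the two vectors $x$ coincide.

For $y\in U^1$, let $\mathcal Y_{ij}(y,z)$ and $\tilde{\mathcal Y}_{ij}(y,z)$ be the components of $Y(y,z)$ and $\tilde Y(y,z)$ that map $U^i$ to $U^j$. They are intertwining operators for $P$. By skew-symmetry $\mathcal Y_{0j}=\tilde{\mathcal Y}_{0j}$, and this operator vanishes unless $j=1$. By invariance of the form, $\mathcal Y_{ij}$ determines $\mathcal Y_{ji}$; in particular $\mathcal Y_{20}=\tilde{\mathcal Y}_{20}=0$. It remains to compare the components $11$, $22$ and $21$.

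\emph{Step 2: one coefficient determines each component.} Let $w^1,w^2\in V$ be highest weight vectors of norm $1$ in $C^-\cap U^1=[\frac{12}7,\frac97]$ and $C^-\cap U^2=[\frac17,\frac{34}7]$. Let $i,j\in\{1,2\}$, let $\mathcal Y$ be a linear combination of $\mathcal Y_{ij}$ and $\tilde{\mathcal Y}_{ij}$, and put $\psi=\mathcal Y(v,z)w^i$. We claim that $\langle w^j,\psi\rangle=0$ implies $\mathcal Y=0$.

The coefficients of $\psi$ lie in $C^-\cap U^j$, since the modes of $x,a,b$ preserve $C^-$ in both structures. Let $y\in\{a,b\}$, with $y_1v=hv$ and $y_1w^i=h'w^i$. The commutator formula gives $[y_{k+1}-z^ky_1,\mathcal Y(v,z)]=khz^k\mathcal Y(v,z)$, so
\[
y_{k+1}\psi=z^k(y_1+kh-h')\psi\qquad(k>0).
\]
If $\mathcal Y\ne0$, then $\psi\neq0$ by Proposition \ref{DL}. The coefficient of the lowest power of $z$ in $\psi$ is then a highest weight vector for $a$ and $b$, hence a nonzero multiple of $w^j$. This proves the claim.

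\emph{Step 3: comparing the coefficients.} Let $X$ and $\tilde X$ be the operators $x_1$ for $Y$ and $\tilde Y$. Their difference equals the difference of the two operators $v_1$. Both kill $w^1$ by Proposition \ref{m}, so Step 2 gives $\mathcal Y_{11}=\tilde{\mathcal Y}_{11}$.

Choose an orthonormal basis of $C^-_5$ that lies in $V$ and ends with $w^2$. Its other members lie in $U^0\oplus U^1$, so in this basis
\[
X=\begin{pmatrix}B&\xi\\ \xi^t&d\end{pmatrix},\qquad
\tilde X=\begin{pmatrix}B&\tilde\xi\\ \tilde\xi^t&\tilde d\end{pmatrix}
\]
with the same block $B$, and with $\xi$ real. These matrices have the same eigenvalues by Proposition \ref{m}. Their traces give $d=\tilde d$, so $\mathcal Y_{22}=\tilde{\mathcal Y}_{22}$ by Step 2. The traces of their squares then give $\xi^t\xi=\tilde\xi^t\tilde\xi$.

If $\xi$ were zero, Lemma \ref{trace} applied to $\C w^2$ would give $2x_1w^2=19w^2$, contrary to Proposition \ref{m}. So $\xi^t\xi>0$. Now $\xi$ and $\tilde\xi$ represent the coefficients of $z^{-2}$ in $\mathcal Y_{21}(v,z)w^2$ and $\tilde{\mathcal Y}_{21}(v,z)w^2$. Thus $\mathcal Y_{21}\ne0$, and Step 2 shows that $\tilde{\mathcal Y}_{21}=\kappa\mathcal Y_{21}$ for a scalar $\kappa$. Then $\tilde\xi=\kappa\xi$, so $\kappa=\pm1$. We choose the sign on $U^2$ to make $\kappa=1$, which does not affect the components already compared.

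Now $Y(y,z)=\tilde Y(y,z)$ for every $y\in U^0\oplus U^1$, and in particular for $y=e$ and $y=f$. The vectors with this property form a vertex subalgebra of $U$. Hence $Y=\tilde Y$.
\end{proof}

\end{document}
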